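\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\Mult}{\mathsf{Mult}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
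\newtheorem{prop}[teo]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{mcor}{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Murphy's Law for Moduli of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ with $H^1(\oo_X)=0$. We prove that, for each $2\leq r\leq n-1$, every singularity of finite type over $\mathbb{Z}$ occurs, with its scheme structure, on the moduli space of distributions of rank $r$ on $X$. In codimension one on $\pp^n$, it occurs at a distribution which is determined by its singular scheme, and whose singular scheme is a smooth point of the Hilbert scheme. As an application, every variety defined over a number field is dominated by a component of the moduli space of distributions on $\pp^3$.
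\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A distribution on a smooth variety $X$, classically a system of Pfaff equations, is a saturated subsheaf $T_\sF\subset TX$. The project of describing all families of distributions on a given variety began in the integrable case, with the work of Jouanolou \cite{Jou} and of Cerveau and Lins Neto \cite{CLN} on foliations of low degree on projective spaces. Without assuming integrability, Calvo-Andrade, Corr\^ea and Jardim \cite{CCJ} constructed a fine moduli scheme $\dd^P(X)$ for distributions whose tangent sheaf has Hilbert polynomial $P$; see also \cite{Qua}. We write $\dd(X)$ for the disjoint union of these schemes.

Two morphisms have been used to study $\dd(X)$. One sends a distribution to its tangent sheaf \cite{CCJ}. The other was introduced by Corr\^ea, Jardim and Muniz \cite{CJM} in codimension one:
\[
\Sigma\colon \dd^P(X)\longrightarrow \Hilb(X),\qquad \sF\longmapsto \sing(\sF).
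\]
They used it to prove that the moduli spaces of degree $1$ distributions on $\pp^3$ are smooth and irreducible. Degrees $2$ and $3$ were taken up in \cite{GJM,GC}, and unstable tangent sheaves in \cite{Bar}. The injectivity and the image of $\Sigma$ encode two older problems: whether a distribution is determined by its singular scheme, and which subschemes are singular schemes, see \cite{AC,CO}.

The question behind this program is what the moduli spaces look like in arbitrary degree. We answer its local form. Following Vakil \cite{Vak}, two pointed schemes have the same \emph{singularity type} if they agree up to smooth factors, and a moduli space satisfies \emph{Murphy's law} if it exhibits every singularity type of finite type over $\mathbb{Z}$; see Section \ref{sec:def} for details.

\begin{thmintro}\label{A}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ over an algebraically closed field $\kappa$, with $H^1(\oo_X)=0$, and let $2\leq r\leq n-1$. For every scheme $V$ of finite type over $\mathbb{Z}$ and every $v\in V(\kappa)$, there is a distribution $\sF$ of rank $r$ on $X$ such that $(\dd(X),[\sF])$ and $(V_\kappa,v)$ have the same singularity type.

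If $X=\pp^n$ and $\kappa$ has positive characteristic, the same holds over the Witt ring $W(\kappa)$.
\end{thmintro}

The range of $r$, and hence of $n$, is optimal. The tangent sheaf of a rank one distribution is a line bundle, which is rigid, so the moduli space is locally an open subset of $\pp(H^0(TX\otimes T_\sF^\vee))$. Moreover $\dd(\pp^n)$ is defined over $\mathbb{Z}$, so Theorem \ref{A} gives the complete list of its singularity types.

One might expect these singularities to be inherited through $\Sigma$ from the Hilbert scheme. Our second result shows that they are already created by the condition of being a singular scheme.

\begin{thmintro}\label{B}
For $X=\pp^n$ and $r=n-1$, the distribution in Theorem \ref{A} can be chosen so that, with $Z=\sing(\sF)$:
\begin{enumerate}
\item $Z$ is the disjoint union of finitely many reduced points and a Cohen--Macaulay subscheme of codimension two, which is smooth if $n\leq 5$;
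\item the Hilbert scheme is smooth at $[Z]$;
\item $\sF$ is the only distribution of its degree with singular scheme $Z$, and $\Sigma$ is unramified at $[\sF]$;
\item if $n=3$, then $T_\sF$ is $\mu$-stable.
\end{enumerate}
\end{thmintro}

Thus $\Sigma$ embeds an arbitrary formal singularity into a smooth germ of the Hilbert scheme. In this sense, the problem of constructing distributions with prescribed singular scheme contains every system of polynomial equations over $\mathbb{Z}$, even for smooth subschemes of $\pp^3$. We record three consequences.

\begin{mcor}\label{cor}
Consider codimension one distributions on $\pp^3$ with smooth singular scheme and stable tangent sheaf.
\begin{enumerate}
\item Their moduli space has generically nonreduced components, with nilpotents of any order.
\item Over $\mathbb{C}$, every variety defined over $\overline{\mathbb{Q}}$ is rationally dominated by an irreducible component. In particular, some components are not unirational.
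\item For every prime $p$ and $e\geq 1$, there is such a distribution over $\kappa=\overline{\mathbb{F}}_p$ which lifts, as a flat family, to $W(\kappa)/p^e$ but not to $W(\kappa)/p^{e+1}$, although its singular scheme lifts to $W(\kappa)$.
\end{enumerate}
\end{mcor}

The closest earlier work is \cite{Vak}, which proves Murphy's law for surfaces in $\pp^4$, for stable sheaves on $\pp^5$, and in many other cases; see \cite{Sch} for fixed loci of Quot schemes. The case of curves in $\pp^3$ is raised as a question in \cite{Vak}, and we neither use nor settle it. From \cite{Vak} we take the strategy of reaching Mn\"ev's incidence schemes through a chain of smooth morphisms. We also use semiregularity of divisors \cite{Blo,Mum}, and the passage between sheaves, syzygy bundles and degeneracy loci that is familiar from liaison theory \cite{MDP}; see also \cite{FM} and the appendix of \cite{CCJ}.

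The new ingredient is a way of imposing incidences scheme-theoretically in dimension three. Curves that meet can be smoothed, so we only use disjoint ones. In Section \ref{sec:quad}, the points and lines of a plane configuration become skew lines and quadrics. In Section \ref{sec:mult}, the quadrics are recovered from a single twisted $1$-form with prescribed multiplicities along the skew lines. Section \ref{sec:dist} converts this form into a distribution and proves Theorem \ref{A}. Theorem \ref{B} and Corollary \ref{cor} are proved in Section \ref{sec:pn}, and a lemma on duals is left to Appendix \ref{apdx}.

\section{Deformations of Distributions}\label{sec:def}

Let $\Lambda$ be either $\kappa$ or, in positive characteristic, $W(\kappa)$. Throughout, $X$ is as in Theorem \ref{A} and is the special fiber of a fixed smooth projective $\Lambda$-scheme. We write $X_A$ for the base change of the latter to a $\Lambda$-algebra $A$. The scheme $\dd(X)$ is the open subscheme of the Quot scheme of $TX$ where the quotient is torsion free \cite[Section 2]{CCJ}. Its local structure does not depend on the polarization. We may therefore take $\oo(1)$ very ample with
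\begin{equation}\label{van}
H^1(\oo_X(1))=0,\qquad H^i(\oo_X(-j))=0\quad (i<n,\ j>0).
\end{equation}

Two $\kappa$-points of $\Lambda$-schemes of finite type have the same singularity type if their completed local rings become isomorphic over $\Lambda$ after adjoining finitely many power series variables to each. By Artin approximation \cite{Art}, this amounts to having a common smooth neighborhood.

Deformations are flat, and are taken over local Artin $\Lambda$-algebras with residue field $\kappa$. The notation $A'\to A$ always stands for a small extension, with kernel $(\eps)\simeq\kappa$. A morphism of deformation problems is \emph{smooth} if, for each object over $A$, every lift of its image to $A'$ comes from a lift of the object. We write $\mathsf F\sim\mathsf G$ if two problems are joined by a chain of smooth morphisms, in either direction. All our problems parameterize finitely many coherent sheaves, subschemes and morphisms on a projective scheme, so they have versal rings. If $\mathsf F\sim\mathsf G$, these rings have the same singularity type.

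We use the following standard facts freely.

\begin{lema}\label{std}
Let $F'$ and $G'$ be coherent sheaves on $X_{A'}$, flat over $A'$, with special fibers $F$ and $G$.
\begin{enumerate}
\item If $\Ext^1(G,F)=0$, every morphism $G'\otimes A\to F'\otimes A$ lifts to $A'$.
\item If $H^i(F)=0$, then $H^i(F')=0$. If $H^1(F)=0$, then $H^0(F')$ is free and commutes with base change.
\item A morphism $G'\to F'$ which is injective on the special fiber is injective, with flat cokernel.
\end{enumerate}
Also, on a deformation of a projective variety with $H^1(\oo)=0$, two lifts of a line bundle from $A$ to $A'$ are isomorphic as lifts.
\end{lema}

A \emph{configuration} consists of finitely many distinct points $p_i$, $i\in I$, and distinct lines $\lambda_j$, $j\in J$, in $\pp^2_\kappa$, such that any two of the lines meet at one of the points. Let $\Inc$ be the problem of deforming them so that all the incidences $p_i\in\lambda_j$ are preserved. We need Mn\"ev's theorem in the scheme-theoretic form proved by Lee and Vakil.

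\begin{teo}[{\cite[Theorem 1.3 and \S2.1]{LV}}]\label{mnev}
For every $V$ of finite type over $\mathbb{Z}$ and every $v\in V(\kappa)$, there is a configuration for which $\Inc$ has the singularity type of $(V_\Lambda,v)$.
\end{teo}

In \cite{LV} four of the points are held fixed, which only removes a factor $\mathrm{PGL}_3$. The type of $\Inc$ does not change if we delete a point lying on no line, add a general point on one line, or add a general line together with its intersections with the others. We fix a configuration as in Theorem \ref{mnev}, and assume that every $p_i$ lies on some $\lambda_j$ and that three of the lines form a triangle.

\section{Configurations and Rulings of Quadrics}\label{sec:quad}

Choose general affine coordinates $(a,b)$ on the plane. Then $p_i=(a_i,b_i)$, with the $a_i$ distinct and the $b_i$ distinct. The line $\lambda_j$ has an equation $b=\mu_ja+\nu_j$, with the $\mu_j$ nonzero and distinct. In $\pp^3$, with coordinates $x,y,z,w$, set
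\begin{equation}\label{model}
\ell_0=\{x=y=0\},\qquad \ell_{(a,b)}=\{z=ax,\ w=by\},\qquad q_j=xw-\mu_jyz-\nu_jxy .
\end{equation}
Put $\ell_i=\ell_{p_i}$ and $I_0=I\sqcup\{0\}$. Write $i\prec j$ if $i=0$ or $p_i\in\lambda_j$.

The lines $\ell_i$, $i\in I_0$, are pairwise disjoint, and $q_j$ vanishes on $\ell_i$ exactly when $i\prec j$. The quadric $q_j=0$ is smooth, and one of its rulings consists of $\ell_0$ and the lines $\ell_p$ with $p\in\lambda_j\cap\mathbb{A}^2$. If $\lambda_j\cap\lambda_k=\{p_i\}$, then
\begin{equation}\label{diff}
q_k-q_j=(\mu_j-\mu_k)\,y\,(z-a_ix).
\end{equation}
So, on the quadric $q_j=0$, the form $q_k$ vanishes to order one along $\ell_0$ and $\ell_i$, and along no other line of this ruling.

We now transfer this picture to $X$. Let $Y\subset X$ be the smooth threefold cut out by $n-3$ general sections of $\oo(1)$. The Koszul complex and \eqref{van} give
\[
H^1(\oo_Y)=0,\qquad H^1(X,\ii_Y(1))=0,\qquad H^i(\oo_Y(-j))=0\quad(i<3,\ j>0).
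\]
Hence every deformation $Y_A\subset X_A$ is again cut out by $n-3$ sections of $\oo(1)$, and so lifts to $A'$. Sections of $\oo_{Y_A}(1)$ extend to $X_A$, so they lift to any lift of $Y_A$.

Take $x,y,z,w$ to be general sections of $\oo_Y(1)$. They define a finite morphism $\pi\colon Y\to\pp^3$. Let
\[
\Gamma_i=\pi^{-1}(\ell_i),\qquad S_j=\{q_j=0\}\subset Y .
\]
By Bertini's theorem these curves and surfaces are smooth and connected. The ruling gives a fibration $f_j\colon S_j\to\pp^1$, which has the $\Gamma_i$ with $i\prec j$ among its fibers. Its general fiber is thus smooth and connected. So all these properties persist if we later add general points of $\lambda_j$ to the configuration.

Let $\Fl$ be the problem of deforming $Y$, the $\Gamma_i\subset Y$ and the $S_j\subset Y$ inside $X$, keeping $\Gamma_i\subset S_j$ whenever $i\prec j$.

\begin{prop}\label{p:fl}
$\Fl\sim\Inc$.
\end{prop}

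\begin{proof}
Let $\mathsf G$ be the problem of deforming the configuration, the threefold $Y$ and the sections $x,y,z,w$. The projection $\mathsf G\to\Inc$ is smooth by the remarks above. The formulas \eqref{model} define a morphism $\mathsf G\to\Fl$, and we show that it is smooth too.

Fix an object of $\mathsf G$ over $A$ and a lift $(Y',\Gamma_i',S_j')$ of its image. The Koszul complex on $Y$ gives $H^1(\ii_{\Gamma_i}(1))=0$. So $W_i=H^0(Y',\ii_{\Gamma_i'}(1))$ is free of rank two and generates $\ii_{\Gamma_i'}(1)$. Lift $x,y$ to a basis of $W_0$. Since $H^1(\oo_Y)=0$, the divisor $S_j'\supset\Gamma'_0$ has an equation
\[
xw_j-yz_j=0,\qquad z_j,w_j\in H^0(\oo_{Y'}(1)),
\]
where we may assume that $(z_j,w_j)$ lifts $(\mu_jz,\,w-\nu_jy)$.

This equation extends $f_j$ to a morphism $S_j'\to\pp^1_{A'}$, with fibers $z_j-tx=w_j-ty=0$. For $0\neq i\prec j$, the morphism has a constant value $t_{ij}\in A'$ on $\Gamma_i'$, because $H^0(\oo_{\Gamma_i'})=A'$. Therefore $z_j-t_{ij}x$ and $w_j-t_{ij}y$ form a basis of $W_i$, and
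\[
W_0\oplus W_i=\langle x,y,z_j,w_j\rangle .
\]
Any two lines of the configuration share a point $p_i$, so this module does not depend on $j$. Lift $z,w$ to it, and form the column vectors $u=(x,y)^T$ and $v=(z,w)^T$.

There are unique $2\times2$ matrices $M_i$, $N_j$, $R_j$ over $A'$, with $R_j$ invertible, such that the entries of $v-M_iu$ span $W_i$ and $(z_j,w_j)^T=R_j^{-1}(v-N_ju)$. They are diagonal modulo $\eps$, and
\[
M_i=N_j+t_{ij}R_j\qquad (0\neq i\prec j).
\]
Thus the points $M_i$ and the lines $N_j+A'R_j$ lift our configuration to the affine space of matrices. The vertices of the triangle span an affine plane $\Pi$ over $A'$, which contains the three sides. Every other line passes through two points $M_i$ on the sides which are distinct over $\kappa$. Hence all the lines, and all the $M_i$, lie in $\Pi$.

Modulo $\eps$, $\Pi$ is the plane of diagonal matrices. So $\Pi=\eps M+A'R+A'\tilde R$, with $R\equiv\diag(1,0)$ and $\tilde R\equiv\diag(0,1)$ modulo $\eps$. Replacing $v$ by $(R+\tilde R)^{-1}(v-\eps Mu)$, we may assume that $M=0$ and $R+\tilde R=1$. The matrix $R$ is diagonalized by conjugation with some $g\equiv 1$ modulo $\eps$, and we replace $(u,v)$ by $(gu,gv)$. Nothing has changed over $A$, and now all of $M_i,N_j,R_j$ are diagonal. So $(\Gamma_i',S_j')$ is given by \eqref{model} for a plane configuration over $A'$, as required.
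\end{proof}

\section{Twisted Forms with Multiple Curves}\label{sec:mult}

\subsection{Recovering the Quadrics}

For $i\in I_0$, choose $e_i\in\{0,1\}$ such that the integer
\[
m_i=e_i+\#\{j \mid i\prec j\}
\]
is nonzero in $\kappa$. In characteristic zero one can take all $e_i=0$. Let $\Gamma^+$ be the union of the $\Gamma_i$ with $e_i=1$. Let $B=\Omega^1_X(l)|_Y$, with $l$ so large that $B\otimes\ii_{\Gamma^+}$ is globally generated and has vanishing $H^1$. Take a general section $\eta$ of $B\otimes\ii_{\Gamma^+}$. As $B$ has rank at least $3$, $\eta$ has finitely many zeros outside $\Gamma^+$. For $i\prec j$, its restriction to $S_j$ vanishes to order exactly $e_i$ along $\Gamma_i$.

Set $N=l+2\,\#J$ and $E=\Omega_X^1(N)|_Y$, and define
\[
s=\eta\prod_{j\in J}q_j\in H^0(E),\qquad s_j=s/q_j .
\]
Then $s$ lies in $\ii_{\Gamma_i}^{m_i}E$ for every $i$. By \eqref{diff}, the section $s_j|_{S_j}$ vanishes to order exactly $m_i-1$ along $\Gamma_i$ for $i\prec j$. It vanishes identically on no other component of a fiber of $f_j$.

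We now enlarge the configuration by $t$ general points on each line $\lambda_j$. We call their indices \emph{new}, and give them $e_i=0$ and $m_i=1$. The sections $\eta$ and $s$ are unchanged.

\begin{lema}\label{l:fibers}
For $t\gg0$ the following holds for all $j$. Let $\delta\in H^0(E|_{S_j})$ vanish to order at least $m_i-1$ along $\Gamma_i$ for all $i\prec j$. Suppose that $\delta|_{\Gamma_i}\in H^0(\oo_{\Gamma_i}(2))\,s_j$ for all new $i\prec j$. Then $\delta\in H^0(\oo_{S_j}(2))\,s_j$.
\end{lema}

\begin{proof}
Let $D=\sum_{i\prec j}(m_i-1)\Gamma_i$, and consider the sequence
\[
0\longrightarrow\oo_{S_j}(2)\stackrel{s_j}{\longrightarrow}E|_{S_j}(-D)\longrightarrow\cG\longrightarrow0,
\]
which does not depend on the new points. The fibers of $f_j$ have no embedded points, and the first map is nonzero at each of their generic points. So it is injective on every fiber, and $\cG$ is flat over $\pp^1$. In particular $f_{j*}\cG$ is a vector bundle. The image of $\delta$ in $\cG$ vanishes on $t$ fibers, so it comes from $H^0(f_{j*}\cG\otimes\oo_{\pp^1}(-t))$. This space is zero for $t\gg0$.
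\end{proof}

Fix such a $t$. Let $\Mult$ be the problem of deforming $Y\subset X$, the curves $\Gamma_i\subset Y$ and the section $s$ of $E$, keeping $s$ in $\ii_{\Gamma_i}^{m_i}E$ for all $i\in I_0$. The surfaces $S_j$ are not part of these data.

\begin{prop}\label{p:mult}
$\Mult\sim\Fl$.
\end{prop}

\begin{proof}
Let $\mathsf G$ parameterize an object of $\Fl$, equations $q_j$ of the $S_j$, and a deformation of $\eta$ vanishing on $\Gamma^+$. The projection $\mathsf G\to\Fl$ is smooth, since $H^1(\oo_Y)=H^1(B\otimes\ii_{\Gamma^+})=0$. We show that the morphism $\mathsf G\to\Mult$ given by $s=\eta\prod q_j$ is smooth.

Fix an object of $\mathsf G$ over $A$ and a lift $(Y',\Gamma_i',s')$ of its image. As in the proof of Proposition \ref{p:fl}, each $q_j$ is a quadratic expression in sections of $\oo(1)$. So it lifts to some $q_j'\in H^0(\oo_{Y'}(2))$. Lift $\eta$ to a section $\eta'$ vanishing on the $\Gamma'_i$ with $e_i=1$. Then
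\[
s'=\eta'\prod_jq_j'+\eps\delta,\qquad q_j'|_{\Gamma_i'}=\eps u_{ij}\quad(i\prec j),
\]
for some $\delta\in H^0(E)$ and $u_{ij}\in H^0(\oo_{\Gamma_i}(2))$.

Near a point of $\Gamma_i$, extend $u_{ij}$ to a local section $\tilde u_{ij}$ on $Y$. Then $q_j'-\eps\tilde u_{ij}$ vanishes on $\Gamma_i'$. We expand the product and use that $\oo_{Y'}/\ii_{\Gamma_i'}^{m_i}$ is flat over $A'$. The condition on $s'$ becomes
\begin{equation}\label{key}
\delta+\sum_{j\,\succ\, i}\tilde u_{ij}\,s_j\in\ii_{\Gamma_i}^{m_i}E .
\end{equation}
On $S_j$ all the $s_k$ with $k\neq j$ vanish. So $(\delta+\tilde u_{ij}s_j)|_{S_j}$ vanishes to order at least $m_i$ along $\Gamma_i$, for every $i\prec j$. Lemma \ref{l:fibers} applies and gives $\delta|_{S_j}=h_js_j$, with $h_j\in H^0(\oo_{S_j}(2))$. Since $s_j|_{S_j}$ has order exactly $m_i-1$ along $\Gamma_i$, we get
\[
h_j|_{\Gamma_i}=-u_{ij}\qquad\text{for all } i\prec j .
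\]

As $H^1(\oo_Y)=0$, we can extend $h_j$ to $Y$. Replace $q_j'$ by $q_j'+\eps h_j$, and accordingly $\delta$ by $\delta-\sum h_js_j$. Now $q_j'$ vanishes on $\Gamma_i'$ for all $i\prec j$, and $\delta$ vanishes on every $S_j$. Thus $\delta=\theta\prod q_j$ with $\theta\in H^0(B)$. By \eqref{key}, in which we may now take $\tilde u_{ij}=0$, the section $\theta$ vanishes on $\Gamma^+$. The factorization $s'=(\eta'+\eps\theta)\prod q_j'$ is the required lift.
\end{proof}

\subsection{A Line Bundle on a Surface}

Next we record the curves and their multiplicities in a single sheaf. Let $\Gamma=\bigsqcup_{i\in I_0}\Gamma_i$. Choose $g\geq2$ so large that a general surface $Q\in|\ii_\Gamma(g)|$ in $Y$ is smooth, and that
\begin{equation}\label{vang}
\begin{gathered}
H^1(\ii_\Gamma(g))=H^1(\ii_\Gamma\otimes\omega_Y(g))=0,\qquad H^0(E(-g))=H^1(E(-g))=0,\\
H^0\big(\mathrm{Sym}^{k-1}N^\vee_{\Gamma_i/Y}\otimes E(-g)\big)=0\qquad(1\leq k<m_i).
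\end{gathered}
\end{equation}
Note that $H^1(\oo_Q)=0$. We regard
\[
\cM=\oo_Q(N)\otimes\oo_Q\Big(-\sum m_i\Gamma_i\Big)
\]
as a sheaf on $X$. The restriction of $s$ to $Q$ is a morphism $\alpha\colon TX\to\cM$. Let $\Def(\cM,\alpha)$ be the problem of deforming both $\cM$ and $\alpha$, with the source held fixed.

\begin{prop}\label{p:sheaf}
$\Def(\cM,\alpha)\sim\Mult$, and the sheaf $\cM$ is unobstructed.
\end{prop}

\begin{proof}
Let $\mathsf Q$ be the problem of deforming the flag $\Gamma\subset Q\subset Y$ in $X$. It is unobstructed, because the equations of $Y$ and of the $\Gamma_i$ lift and $H^1(\ii_\Gamma(g))=0$. We first show that $\mathsf Q\to\Def(\cM)$ is smooth, which gives the second assertion.

Fix a flag over $A$, and let $\cM'$ lift the associated sheaf. By Nakayama's lemma $\cM'$ is locally cyclic, so it is a line bundle on a flat lift $Q'\subset X_{A'}$ of $Q_A$. The sheaf $\ii_{Q/X}(1)$ is an extension of $\oo_Y(1-g)$ by $\ii_Y(1)$, so its $H^1$ vanishes. The equations of $Y_A$ therefore lift to equations of some $Y'\supset Q'$.

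Let $o_i\in H^1(\oo_{\Gamma_i}(\Gamma_i))$ be the obstruction to lifting $\Gamma_{i,A}$ inside $Q'$. Its image under the connecting map $\partial$ to $H^2(\oo_Q)$ is the obstruction to lifting the line bundle $\oo(\Gamma_{i,A})$; see \cite{Blo} and \cite[Lecture 23]{Mum}. The latter obstruction is additive under tensor product, and $\oo(\sum m_i\Gamma_{i,A})$ lifts to $\cM'^{-1}(N)$. Hence $\sum m_i\,\partial o_i=0$.

The sequence
\[
0\longrightarrow\omega_Y\longrightarrow\ii_\Gamma\otimes\omega_Y(g)\longrightarrow\omega_Q(-\Gamma)\longrightarrow0
\]
and Serre duality give $H^1(\oo_Q(\Gamma))=0$. So $\partial\colon\bigoplus_iH^1(\oo_{\Gamma_i}(\Gamma_i))\to H^2(\oo_Q)$ is injective. Each $m_i$ is nonzero in $\kappa$, hence each $o_i$ is zero. Choose lifts $\Gamma_i'\subset Q'$. As $H^1(\oo_Q)=0$, the lifts $\cM'$ and $\oo_{Q'}(N)(-\sum m_i\Gamma_i')$ are isomorphic. This proves that $\mathsf Q\to\Def(\cM)$ is smooth.

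Now let $\mathsf G$ parameterize an object of $\Mult$ together with a deformation of $Q$ between $\Gamma$ and $Y$. By \eqref{vang} it is smooth over $\Mult$. It remains to see that $\mathsf G\to\Def(\cM,\alpha)$ is smooth. Given a lift $(\cM',\alpha')$, construct $\Gamma_i'\subset Q'\subset Y'$ as above. Then $\alpha'$ is a section of $E$ on $Q'$ which vanishes to order $m_i$ along $\Gamma_i'$. By \eqref{vang} it extends uniquely to a section $s'$ on $Y'$, and by uniqueness $s'$ lifts the given section over $A$.

Suppose that $s'\in\ii_{\Gamma_i'}^kE$ for some $0\leq k<m_i$. Its leading term is a section of the kernel of
\[
\mathrm{Sym}^kN^\vee_{\Gamma_i'/Y'}\otimes E\longrightarrow (N^\vee_{\Gamma_i'/Q'})^{\otimes k}\otimes E .
\]
This kernel is zero for $k=0$. For $k>0$ it is $\mathrm{Sym}^{k-1}N^\vee_{\Gamma_i'/Y'}\otimes E(-g)$, which has no sections by \eqref{vang}. By induction $s'\in\ii_{\Gamma_i'}^{m_i}E$, as required.
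\end{proof}

\section{From Sheaves to Distributions}\label{sec:dist}

We first replace $\cM$ by a vector bundle.

\begin{prop}\label{p:bundle}
There are an unobstructed vector bundle $\cH$ on $X$ and an embedding $\sigma\colon TX\to\cH$ as a proper subbundle, such that $\Def(\cH,\sigma)\sim\Def(\cM,\alpha)$.
\end{prop}

\begin{proof}
Let $c=n-2$ and $K_0=\inext^c(\cM,\oo_X)$. Deformations of $\cM$ and of $K_0$ are line bundles on deformations of $Q$, and the functor $\inext^c(-,\oo)$ interchanges them. Construct inductively exact sequences
\begin{equation}\label{syz}
0\longrightarrow K_{j+1}\longrightarrow P_j\longrightarrow K_j\longrightarrow0\qquad(0\leq j<c),
\end{equation}
where $P_j$ is a sum of copies of $\oo_X(-k_j)$. We take $k_j$ so large that $K_j(k_j)$, $K_j\otimes\omega_X(k_j)$ and $\Omega^1_X(k_j)$ are globally generated and have no higher cohomology. Then $K_c$ is locally free. With $\cH=K_c^\vee$, dualizing gives an exact sequence
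\[
0\longrightarrow P_0^\vee\longrightarrow\cdots\longrightarrow P_{c-1}^\vee\longrightarrow\cH\longrightarrow\cM\longrightarrow0 .
\]
The kernel $K$ of $\cH\to\cM$ therefore satisfies $\Ext^1(TX,K)=0$, and $\alpha$ lifts to $\sigma\colon TX\to\cH$.

We may add to $P_{c-1}$ summands which map to zero. This adds copies of $\oo_X(k_{c-1})$ to $K$ and to $\cH$, and $TX$ embeds as a subbundle in a sum of such copies. So we may assume that $\sigma$ is an embedding as a proper subbundle.

Let $\mathsf R$ be the problem of deforming the sequences \eqref{syz} with the $P_j$ held fixed. Since $\Ext^1(P_j,K_j)=0$, a lift of $K_0$ can be completed, step by step, to a lift of all the sequences. Hence $\mathsf R\to\Def(\cM)$ is smooth. In the other direction, consider the exact sequence
\[
\Ext^1(P_j,P_j)\longrightarrow\Ext^1(K_{j+1},P_j)\longrightarrow\Ext^2(K_j,P_j).
\]
The first term vanishes because $H^1(\oo_X)=0$. The last is dual to a sum of copies of $H^{n-2}(K_j\otimes\omega_X(k_j))$, which vanishes because $n\geq3$. So, given a lift of $K_{j+1}$, its inclusion in $P_j$ lifts, and the cokernel is a lift of $K_j$. Hence $\mathsf R\to\Def(\cH)$ is smooth, and $\cH$ is unobstructed by Proposition \ref{p:sheaf}.

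Finally, add a deformation of $\sigma$ to the data of $\mathsf R$. The resulting problem is smooth over $\Def(\cH,\sigma)$ by base change. It is smooth over $\Def(\cM,\alpha)$ because $\mathsf R\to\Def(\cM)$ is smooth and $\Ext^1(TX,K)=0$.
\end{proof}

Let $\cE=\cH/\sigma(TX)$, a vector bundle of rank $\rho\geq1$. For $k\gg0$, put $\cA=\oo_X(-k)^{\oplus(\rho+r)}$. Choose a general morphism $\varphi\colon\cA\to\cH$, and let $\bar\varphi\colon\cA\to\cE$ be the induced map. The sections of $\cH(k)$ generate its $1$-jets. So, in any characteristic, $\varphi$ and $\bar\varphi$ are transverse to the stratifications by rank.

In particular, $\varphi$ drops rank only in codimension $n-r+1\geq2$, and $\coker\varphi$ is torsion free. The locus $\Delta$ where $\bar\varphi$ is not surjective has codimension $r+1$. Therefore
\[
T_\sF=\ker\big(TX\stackrel{\sigma}{\longrightarrow}\coker\varphi\big)\simeq\ker\bar\varphi
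\]
is the tangent sheaf of a distribution $\sF$ of rank $r$.

\begin{teo}\label{t:dist}
The problem of deforming $[\sF]$ in $\dd(X)$ is equivalent under $\sim$ to $\Def(\cH,\sigma)$.
\end{teo}

\begin{proof}
The sheaf $T_\sF$ is also the kernel of $\psi=(\sigma,\varphi)\colon TX\oplus\cA\to\cH$. Define $\cC$ by
\begin{equation}\label{dual}
0\longrightarrow\cH^\vee\stackrel{\psi^\vee}{\longrightarrow}\Omega^1_X\oplus\cA^\vee\longrightarrow\cC\longrightarrow0 .
\end{equation}
Then $\cC$ is locally free off $\Delta$, and $\cC^\vee=T_\sF$. The component $\beta\colon\Omega^1_X\to\cC$ is dual to the inclusion $T_\sF\subset TX$. By Lemma \ref{l:dual} and Lemma \ref{std}(iii), deformations of $[\sF]$ are the same as deformations of the pair $(\cC,\beta)$.

Let $\mathsf P=\Def(\cH,\sigma,\varphi)$. Equivalently, $\mathsf P$ parameterizes the deformations of $\cC$ as a quotient of $\Omega_X^1\oplus\cA^\vee$. The morphism $\mathsf P\to\Def(\cH,\sigma)$ is smooth, because $H^1(\cH(k))=0$.

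For $k\gg0$ we have $H^1(\Omega^1_X(-k))=0$ and, since $n\geq 3$, also $H^2(\cH^\vee(-k))=0$. Together with $H^1(\oo_X)=0$, the sequence \eqref{dual} gives $\Ext^1(\cA^\vee,\cC)=0$. So, for any lift of $(\cC,\beta)$, the map $\cA^\vee\to\cC$ lifts too. The sum of the two lifted maps is surjective by Nakayama's lemma. Hence $\mathsf P\to\Def(\cC,\beta)$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{p:fl}, \ref{p:mult}, \ref{p:sheaf} and \ref{p:bundle} give
\[
\Inc\sim\Fl\sim\Mult\sim\Def(\cM,\alpha)\sim\Def(\cH,\sigma).
\]
By Theorem \ref{mnev}, the first problem has the type of $(V_\Lambda,v)$. By Theorem \ref{t:dist}, the last has the type of $(\dd(X),[\sF])$.
\end{proof}

\section{Codimension One Distributions on \texorpdfstring{$\pp^n$}{Pn}}\label{sec:pn}

We keep the notation of the previous section, now with $X=\pp^n$ and $r=n-1$. If $\sF$ has degree $d$ and singular scheme $Z$, then $T\pp^n/T_\sF\simeq\ii_Z(d+2)$. The same formula, applied in families, defines $\Sigma$ \cite[Section 3]{CJM}. We are still free to increase $k$, since $\cH$ and $\cE$ do not depend on it.

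\begin{proof}[Proof of Theorem \ref{B}]
(i) By transversality, $\Delta$ is finite and reduced, and the degeneracy scheme $C$ of $\varphi$ is Cohen--Macaulay of codimension two. The scheme $C$ is smooth away from the locus where $\varphi$ has corank at least two, which has codimension six.

At a given point, the values of $\varphi$ for which $\bar\varphi$ is not surjective form an irreducible variety of codimension $n$, whose general element is injective. The two degeneracies together thus impose more than $n$ conditions, and $C\cap\Delta=\emptyset$. The Hilbert--Burch theorem \cite[Theorem 20.15]{Eis} gives, for some integer $d$, an exact sequence
\begin{equation}\label{hb}
0\longrightarrow\cA\stackrel{\varphi}{\longrightarrow}\cH\longrightarrow\ii_C(d+2)\longrightarrow0 .
\end{equation}
The map $T\pp^n\to\ii_C(d+2)$ has cokernel $\coker\bar\varphi\simeq\oo_\Delta$. Hence $\sF$ has degree $d$, and $Z=C\sqcup\Delta$.

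(ii) It suffices to show that $C$ is unobstructed. A deformation of $(\cH,\varphi)$ gives a deformation of the Hilbert--Burch complex, which stays exact with flat cokernel by Lemma \ref{std}(iii). This defines a morphism from $\Def(\cH,\varphi)$ to the Hilbert functor at $[C]$.

Given a lift of $C$, the obstruction to lifting the extension \eqref{hb} lies in $\Ext^2(\ii_C(d+2),\cA)$. This group sits between $\Ext^1(\cA,\cA)=0$ and $\Ext^2(\cH,\cA)=0$. So the morphism is smooth. Its source is unobstructed, because $\cH$ is unobstructed and $H^1(\cH(k))=0$.

(iii) Since $\Delta$ has the expected codimension, the Buchsbaum--Rim complex of $\bar\varphi$ is exact \cite[Theorem A2.10]{Eis}. It gives a resolution $0\to G_{n-2}\to\cdots\to G_0\to T_\sF\to0$, with
\[
G_i=\bigwedge^{\rho+1+i}\cA\otimes(\mathrm{Sym}^i\cE)^\vee\otimes\det\cE^\vee .
\]
For $k\gg0$ we have $H^{i+1}(G_i\otimes\Omega^1_{\pp^n})=0$, as $i+1<n$. Therefore $\Ext^1(T\pp^n,T_\sF)=0$, and the map
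\[
\kappa=\Hom(T\pp^n,T\pp^n)\longrightarrow\Hom(T\pp^n,\ii_Z(d+2))
\]
is surjective. So the twisted form defining $\sF$ is, up to a scalar, the only one of its degree which vanishes on $Z$. The same then holds after base change to $\kappa[\eps]$. Hence the fiber of $\Sigma$ over $[Z]$ is one reduced point.

(iv) For $n=3$, the rank two reflexive sheaf $\cC=T_\sF^\vee$ has the presentation
\[
0\longrightarrow\cE^\vee\longrightarrow\oo_{\pp^3}(k)^{\oplus(\rho+2)}\longrightarrow\cC\longrightarrow0 .
\]
So $c_1(\cC)=(\rho+2)k+c_1(\cE)$. If $k\gg0$ and $2m\geq c_1(\cC)$, then $m>k$ and $H^1(\cE^\vee(-m))=0$, whence $H^0(\cC(-m))=0$. Thus $\cC$ and $T_\sF$ are $\mu$-stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), apply Theorems \ref{A} and \ref{B} to $V=\operatorname{Spec}\mathbb{Z}[x]/(x^e)$. For (iii), apply them to $V=\operatorname{Spec}\mathbb{Z}/p^e$ with $\Lambda=W(\kappa)$.

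For (ii), replace the given variety by a smooth affine open subset $V_0$. Choose generators $t_1,\dots,t_h$ of its coordinate ring. After adding general constants to them and shrinking $V_0$, the values $0,1,t_1,\dots,t_h$ are distinct at every point. Let $e$ be the degree of the binary form
\[
F=x\,y^2(x-y)^3\prod_{i=1}^h(x-t_iy)^{3+i},
\]
and set
\[
V_1=\operatorname{Spec}\oo(V_0)[x,y]\big/\big((F)+(x,y)^{e+1}\big).
\]
As $V_1$ is defined over a number field, it is a connected component of $V_{\mathbb{C}}$ for some $V$ of finite type over $\mathbb{Z}$. Choose $\sF$ with the singularity type of a point of $V_1$. Let $R$ be the common complete local ring obtained by adjoining variables, and let $\mathfrak N$ be the nilradical of the local ring of $\dd(\pp^3)$ at $[\sF]$.

Nilradicals commute with completion and with adjoining variables. So $[\sF]$ lies on a unique component, with function field $L$ say, and $\mathfrak N/\mathfrak N^2$ is free of rank two over the reduced local ring. The kernel of
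\[
\mathrm{Sym}^e(\mathfrak N/\mathfrak N^2)\longrightarrow\mathfrak N^e/\mathfrak N^{e+1}
\]
is generated by a binary form, which becomes projectively equivalent to $F$ over the fraction field of $R_{\rm red}$. Its roots have distinct multiplicities, so they are defined over $L$. Their cross-ratios recover $t_1,\dots,t_h$. Hence $\mathbb{C}(V_0)\subset L$.
\end{proof}

\appendix
\section{Duals in Families}\label{apdx}

The dual of a flat family of reflexive sheaves need not be flat. It is flat in the situation of Theorem \ref{t:dist}.

\begin{lema}\label{l:dual}
Let $\cC$ be a sheaf on $X$ of rank $r\geq2$ and projective dimension at most one. Suppose that it is locally free outside a closed subset $\Delta$ of codimension at least $r+1$. Then dualization is an equivalence between deformations of $\cC$ and deformations of $T=\cC^\vee$. Moreover, $\Hom(G^\vee,\cC_A)=\Hom(\cC_A^\vee,G)$ for every deformation $\cC_A$ and every vector bundle $G$ on $X_A$.
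\end{lema}

\begin{proof}
At the points of $\Delta$, the sheaf $\cC$ has depth at least $r$. In particular it is reflexive. Let $\iota$ be the inclusion of $X\setminus\Delta$. By induction on the length of $A$, every deformation $F_A$ of a reflexive sheaf satisfies $F_A=\iota_*\iota^*F_A$, and the same equality holds for its dual. So these sheaves, and the morphisms between them, are determined on $X\setminus\Delta$, where our sheaves are locally free. It remains to check that the dual of a deformation of either sheaf is a deformation of the other.

Locally, a deformation $\cC_A$ is the cokernel of a matrix $\psi_A^\vee$ which lifts an injective presentation matrix of $\cC$. Because $\Delta$ has codimension at least $r+1$, the Buchsbaum--Rim complex of $\psi_A$ is acyclic on the special fiber. Applying Lemma \ref{std}(iii) repeatedly from the left, we find that it is acyclic over $A$, with all images and cokernels flat. Hence $\cC_A^\vee=\ker\psi_A$ is flat, with special fiber $T$.

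Conversely, let $T_A$ be a deformation of $T$. If $r=2$, then $T\simeq\cC\otimes(\det\cC)^{-1}$, and the previous paragraph applies to $T_A$. If $r\geq3$, the depth bound gives $R^1\iota_*\iota^*\cC=0$. The functor $M\mapsto\iota_*(\iota^*T_A^\vee\otimes_AM)$ is then exact on finite $A$-modules. So $T_A^\vee=\iota_*\iota^*T_A^\vee$ is flat, with special fiber $\iota_*\iota^*\cC=\cC$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo and M. Corr\^ea, \emph{On degeneracy schemes of maps of vector bundles and applications to holomorphic foliations}, Math. Z. \textbf{276} (2014).

\bibitem{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem{Bar} P. Barbassa, \emph{Distributions with unstable tangent sheaf on $\pp^3$}, arXiv:2602.20831.

\bibitem{Blo} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. \textbf{17} (1972).

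\bibitem{CCJ} O. Calvo-Andrade, M. Corr\^ea and M. Jardim, \emph{Codimension one holomorphic distributions on the projective three-space}, Int. Math. Res. Not. (2020), no. 23, 9011--9074.

\bibitem{CO} A. Campillo and J. Olivares, \emph{Polarity with respect to a foliation and Cayley--Bacharach theorems}, J. Reine Angew. Math. \textbf{534} (2001).

\bibitem{CLN} D. Cerveau and A. Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\geq3$}, Ann. of Math. \textbf{143} (1996), 577--612.

\bibitem{CJM} M. Corr\^ea, M. Jardim and A. Muniz, \emph{Moduli of distributions via singular schemes}, arXiv:2010.02382.

\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{FM} B. Fantechi and R. M. Mir\'o-Roig, \emph{Moduli of generalized syzygy bundles}, arXiv:2306.04317.

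\bibitem{GC} H. Galeano and O. Chaljub, \emph{Codimension one distributions of degree 3 on the three-dimensional projective space}, arXiv:2505.23241.

\bibitem{GJM} H. Galeano, M. Jardim and A. Muniz, \emph{Codimension one distributions of degree 2 on the three-dimensional projective space}, arXiv:2102.09273.

\bibitem{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{LV} S. H. Lee and R. Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, arXiv:1202.3934.

\bibitem{MDP} M. Martin-Deschamps and D. Perrin, \emph{Sur la classification des courbes gauches}, Ast\'erisque 184--185, 1990.

\bibitem{Mum} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem{Qua} F. Quallbrunn, \emph{Families of distributions and Pfaff systems under duality}, J. Singul. \textbf{11} (2015).

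\bibitem{Sch} R. F. Schmiermann, \emph{Murphy's law on a fixed locus of the Quot scheme}, arXiv:2307.16272.

\bibitem{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
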